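\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\et}[1]{\tilde e_{#1}}
\newcommand{\ft}[1]{\tilde f_{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\pair}[2]{\langle h_{#1},#2\rangle}
\newcommand{\qm}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Wt}{Wt}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Demazure Characters, One Dimensional Sums\\
and Tails of Crystal Strings}
\author{Claude}
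\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the formulae of Kuniba, Misra, Okado, Takagi and
Uchiyama which express Demazure characters and the sums over restricted and
classically restricted paths through the sum over unrestricted paths.
The proof is the same for all affine types. It also establishes the
conjecture on perfect crystals which those authors assumed.
Their six $q$-multinomial formulae at level 1 are derived from a single
count of words.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $B$ be a perfect crystal of a quantum affine algebra
$U_q(\mathfrak g)$. Counting the elements of $B^{\ot j}$ by weight and
energy gives the unrestricted one dimensional sum (1dsum) $g_j$. Highest
weight conditions cut it down to the restricted 1dsum $X_j$ and the
classically restricted 1dsum $\ol X_j$. The main result of Kuniba, Misra,
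Okado, Takagi and Uchiyama \cite{KMOTU} is that $g_j$ determines both the
Demazure characters (Theorem 1.1 and Proposition 2.1 there) and the other
two 1dsums (Proposition 2.7 there). The latter is the bosonic formula
\begin{equation}\label{intro}
X_j(b,\xi,\eta)=\sum_{w\in W}\det w\;
g_j\bigl(b,w(\eta+\rho)-\xi-\rho\bigr)
\end{equation}
together with its classical version. We prove all these statements.

The difficulty lies in (\ref{intro}). In \cite{KMOTU} it is obtained from
a reflection identity for $g_j$, an induction on $j$, and a conjecture on
$B$ (Conjecture 2.1 there). The closest later work known to us is that of
Schilling and Shimozono \cite{SS}. They prove a bosonic formula for the
nonexceptional types, for inhomogeneous paths as well, by reflecting each
unwanted path in one of its $i$-strings. The problem is to choose $i$
consistently. They embed a highest weight crystal in a product of
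fundamental ones, realize the factors by paths, and then inspect perfect
crystals of levels 1 and 2 type by type.

We keep the cancellation of \cite{KMOTU,SS} and replace the choice of $i$
by one observation. Grow a highest weight crystal from its top, one color
at a time. Each step adds only \emph{tails}, that is, strings with their
first element removed, and tails are exactly the sets on which the terms of
(\ref{intro}) cancel. The reflection identity, the induction and the case
analysis all disappear, and the conjecture is proved on the way.

Section 1 lists the standard facts that we use and obtains the path
realization of Demazure crystals. That part follows \cite{KMOU}, where it
is already short; we only remove the computation from its lemma.
Section 2 proves the character formula and (\ref{intro}). In section 3,
which the earlier sections do not need, we derive the $q$-multinomial
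formulae listed in \cite{KMOTU}. No lemma or proposition of
\cite{KMOTU,KMOU,SS} is assumed.

\section{Demazure crystals and paths}

\subsection{Crystals}

The notation is that of \cite{KMOTU}. Thus
$P_{cl}=\bigoplus_{i\in I}\Z\La_i$, $P=P_{cl}\oplus\Z\delta$,
$\rho=\sum_i\La_i$, and $(P_{cl}^+)_l$ consists of the dominant elements
of $P_{cl}$ of level $l$. The node $0$ is such that
$\alpha_i-\delta_{i0}\delta\in P_{cl}$ for all $i$. The Weyl group is $W$,
and $\ol W$ is generated by the $r_i$ with $i\ne0$. Every weight of
positive level is $W$-conjugate to a dominant one. If $\nu$ and $w\nu$ are
both strictly dominant, then $w=1$ \cite[Propositions 3.12, 5.8]{Kac}.

On $x\ot y$ the operator $\ft i$ acts on $y$ if
$\vphi_i(x)\le\veps_i(y)$, and $\et i$ acts on $y$ if
$\vphi_i(x)<\veps_i(y)$. Otherwise they act on $x$. The \emph{head} of an
$i$-string is its element killed by $\et i$. The rest of the string is
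called an \emph{$i$-tail}. For a subset $S$ of a crystal put
$\F_iS=\bigcup_{n\ge0}\ft i^{\,n}S\setminus\{0\}$.

Let $\B(\nu)$ be the crystal generated by the highest weight element
$u_\nu$, and let $\B_w(\nu)\subset\B(\nu)$ be the Demazure crystal. Its
character is $\ch V_w(\nu)$. We use three facts of Kashiwara, valid for
every symmetrizable Kac--Moody algebra.
\begin{description}
\item[(K1)] Every connected component of $\B(\mu)\ot\B(\la)$ is isomorphic
to some $\B(\nu)$ \cite{Ka1}.
\item[(K2)] $\B_1(\nu)=\{u_\nu\}$, and $\B_{r_iw}(\nu)=\F_i\B_w(\nu)$ if
$r_iw\succ w$ \cite[Proposition 3.2.3]{Ka2}.
\item[(K3)] The intersection of $\B_w(\nu)$ with an $i$-string is empty,
the head, or the whole string \cite[Proposition 3.3.5]{Ka2}.
\end{description}

\subsection{Perfect crystals}

Throughout, $B$ is a perfect crystal of level $l\ge1$. For
$\la\in(P_{cl}^+)_l$ let $b(\la)\in B$ be the element with
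$\vphi_i(b(\la))=\pair i\la$ for all $i$. As in \cite{KMOTU}, the starting
point is the basic isomorphism of \cite{KMN}: there is a permutation
$\sigma$ of $(P_{cl}^+)_l$ such that, as $P_{cl}$-weighted crystals,
\begin{equation}\label{iso}
\B(\la)\simeq\B(\sigma\la)\ot B,\qquad
u_\la\mapsto u_{\sigma\la}\ot b(\la).
\end{equation}

The energy function $H:B\ot B\to\Z$ increases by $\delta_{i0}$ when
$\ft i$ acts on the right factor, and decreases by $\delta_{i0}$ when
$\ft i$ acts on the left factor. For $b\in B$ and
$p=b_j\ot\cdots\ot b_1\in B^{\ot j}$ put $b_{j+1}=b$ and
\[
E_b(p)=\sum_{t=1}^j t\,H(b_{t+1}\ot b_t),\qquad
\Wt_b(p)=\wt p-E_b(p)\,\delta\in P .
\]
The following property of the energy goes back to \cite{KMN}.

\begin{lemma}\label{energy}
If $\vphi_i(b)\le\veps_i(p)$ and $\ft ip\ne0$, then
$\Wt_b(\ft ip)=\Wt_b(p)-\alpha_i$.
\end{lemma}

\begin{proof}
On $b\ot p$ the operator $\ft i$ changes a factor $b_t$ with $t\le j$. By
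the signature rule it also changes $b_t$ in $b_{t+1}\ot b_t$ and, if
$t>1$, in $b_t\ot b_{t-1}$. So $E_b$ increases by
$t\delta_{i0}-(t-1)\delta_{i0}=\delta_{i0}$.
\end{proof}

Fix $\la\in(P_{cl}^+)_l$. Put $\la_j=\sigma^j\la$,
$\ol b_{j+1}=b(\la_j)$ and
$c_j=\sum_{t=1}^jtH(\ol b_{t+1}\ot\ol b_t)$, and identify $\B(\la)$ with
$\B(\la_j)\ot B^{\ot j}$ by (\ref{iso}). Then the weight in $P$ of the
element $u_{\la_j}\ot p$ of $\B(\la)$ is
\begin{equation}\label{weight}
\la_j+\Wt_{\ol b_{j+1}}(p)+c_j\delta .
\end{equation}
Indeed, this holds for $u_\la=u_{\la_j}\ot\ol b_j\ot\cdots\ot\ol b_1$. The
$\et i$ lead from $u_{\la_j}\ot p$ to $u_\la$ inside
$u_{\la_j}\ot B^{\ot j}$, and Lemma \ref{energy} applies to each step.

\subsection{Path realization}

Let $d\ge1$ and $i^{(j)}_a\in I$ $(j\ge1,\ 1\le a\le d)$ be given. Write
$k=(j-1)d+a$ and $i=i^{(j)}_a$, and define
\[
B^{(j)}_0=\{\ol b_j\},\quad B^{(j)}_a=\F_iB^{(j)}_{a-1},\qquad
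w^{(0)}=1,\quad w^{(k)}=r_iw^{(k-1)} .
\]
Condition (I) of \cite{KMOTU} is the perfectness of $B$. The others
require, for all $j$ and $a$,
\begin{description}
\item[(II)] $B^{(j)}_d=B$;
\item[(III)] $\pair i{\la_j}\le\veps_i(b)$ for $b\in B^{(j)}_{a-1}$;
\item[(IV)] $w^{(k)}\succ w^{(k-1)}$.
\end{description}

\begin{theorem}\label{th:path}
If {\rm (I)--(IV)} hold, then
$\B_{w^{(k)}}(\la)=u_{\la_j}\ot B^{(j)}_a\ot B^{\ot(j-1)}$.
\end{theorem}

\begin{proof}
For a subset $S$ of a crystal and a whole crystal $C$ we have
\[
\F_i(S\ot C)=(\F_iS)\ot C .
\]
The inclusion $\subset$ is clear. Conversely, repeated application of
$\et i$ to $\ft i^{\,n}s\ot y$ brings the left factor, one step at a time,
to the head of its string. On the way it passes through $s$.

By (III), $\F_i(u_{\la_j}\ot B^{(j)}_{a-1})=u_{\la_j}\ot B^{(j)}_a$. Hence
(K2) carries the assertion from $(j,a-1)$ to $(j,a)$. It holds for
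$(1,0)$, and by (II) the assertions for $(j,d)$ and $(j+1,0)$ coincide.
\end{proof}

\section{The three one dimensional sums}

\subsection{Unrestricted 1dsum and Demazure characters}

Put $q=e^{-\delta}$. For $b\in B$, $\mu\in P_{cl}$ and $m\in\Z$ let
\begin{equation}\label{defg}
g_j(b,\mu+m\delta)=\sum_{p\in B^{\ot j},\ \wt p=\mu}q^{m+E_b(p)} .
\end{equation}

\begin{proposition}\label{pr:char}
If {\rm (I)--(IV)} hold and $k=(j-1)d+a$, then
\[
\ch V_{w^{(k)}}(\la)=q^{-c_j}\sum_{\mu\in P_{cl}}e^{\la_j+\mu}
\sum_{b\in B^{(j)}_a}q^{jH(\ol b_{j+1}\ot b)}g_{j-1}(b,\mu-\wt b).
\]
\end{proposition}

\begin{proof}
Sum the exponential of (\ref{weight}) over the set in Theorem
\ref{th:path}, and use
$E_{\ol b_{j+1}}(b\ot p)=jH(\ol b_{j+1}\ot b)+E_b(p)$ for
$p\in B^{\ot(j-1)}$.
\end{proof}

\subsection{Restricted and classically restricted 1dsums}

Conditions (II)--(IV) are no longer assumed. Call
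$p=b_j\ot\cdots\ot b_1$ \emph{$\xi$-restricted} if
$\veps_i(p)\le\pair i\xi$ for all $i\in I$, and \emph{classically
$\xi$-restricted} if this holds for all $i\ne0$. Since
\[
\veps_i(p)=\max_t\bigl(\veps_i(b_t)-
\pair i{\wt b_j+\cdots+\wt b_{t+1}}\bigr),
\]
these are the stepwise admissibility conditions of \cite{KMOTU}. Let
$X_j(b,\xi,\eta)$ be the sum of $q^{E_b(p)}$ over the $\xi$-restricted $p$
with $\xi+\wt p=\eta$. Define $\ol X_j(b,\xi,\eta)$ likewise with
classically $\xi$-restricted $p$.

\begin{theorem}\label{th:main}
Let $j\ge0$ and $b\in B$, and let $\xi,\eta\in P_{cl}$ have the same level.
\begin{enumerate}
\item[{\rm(1)}] If this level is at least $l$, and
$\pair i\xi\ge\vphi_i(b)$, $\pair i\eta\ge0$ for all $i\in I$, then
\[
X_j(b,\xi,\eta)=\sum_{w\in W}\det w\;
g_j\bigl(b,w(\eta+\rho)-\xi-\rho\bigr).
\]
\item[{\rm(2)}] If $\pair i\xi\ge\vphi_i(b)$, $\pair i\eta\ge0$ for all
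$i\ne0$, then
\[
\ol X_j(b,\xi,\eta)=\sum_{w\in\ol W}\det w\;
g_j\bigl(b,w(\eta+\rho)-\xi-\rho\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This is Proposition 2.7 of \cite{KMOTU} without its conjectural
hypothesis. The condition on $b$ says that $(\xi-\wt b,b)$ is
(classically) admissible. It is the condition under which the 1dsums are
defined there as sums over paths, and it is used in the proof there too.
In (2) one may replace $\rho$ by its classical part $\ol\rho$, since
$\ol W$ fixes $\rho-\ol\rho$.
\end{remark}

The theorem rests on the following decomposition. The case $j=1$ is
Conjecture 2.1 of \cite{KMOTU}, here for every level $\ge l$.

\begin{proposition}\label{pr:tails}
Let $\xi\in P_{cl}$ be dominant of level at least $l$. The set of
$p\in B^{\ot j}$ which are not $\xi$-restricted is a disjoint union of
sets of the form
\begin{equation}\label{T}
T=\{\ft i^{\,t}p\mid 0\le t\le\vphi_i(p)\},\qquad\mbox{where }
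\veps_i(p)=\pair i\xi+1 .
\end{equation}
\end{proposition}

We first prove two lemmas.

\begin{lemma}\label{le:tails}
$\B(\nu)\setminus\{u_\nu\}$ is a disjoint union of tails.
\end{lemma}

\begin{proof}
Let $i_1,i_2,\ldots$ run periodically through $I$. The sets
$S_0=\{u_\nu\}$, $S_k=\F_{i_k}S_{k-1}$ increase and exhaust $\B(\nu)$.
They are Demazure crystals, by (K2) and $\F_i\F_i=\F_i$. So by (K3) each
$S_k\setminus S_{k-1}$ is a union of $i_k$-tails.
\end{proof}

\begin{lemma}\label{le:hw}
For $\xi$ as above, every connected component of $\B(\xi)\ot B^{\ot j}$ is
isomorphic to some $\B(\nu)$.
\end{lemma}

\begin{proof}
Take a nonnegative multiple $\mu$ of a level 1 fundamental weight such
that $\xi-\mu$ has level $l$. Then $\xi-\mu\equiv w\la$ modulo $\delta$
for some $w\in W$ and $\la\in(P_{cl}^+)_l$. The element $v\in\B(\la)$ of
extremal weight $w\la$ lies at an end of each of its strings, so
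\[
\veps_i(v)=\max\bigl(0,\pair i{\mu-\xi}\bigr)\le\pair i\mu .
\]
Thus $u_\mu\ot v$ is a highest weight element of classical weight $\xi$,
and $\B(\xi)$ is a component of $\B(\mu)\ot\B(\la)$ by (K1). Hence
$\B(\xi)\ot B^{\ot j}$ is a union of components of
$\B(\mu)\ot\B(\la)\ot B^{\ot j}\simeq\B(\mu)\ot\B(\sigma^{-j}\la)$.
Apply (K1) again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:tails}]
By the two lemmas, the elements of $\B(\xi)\ot B^{\ot j}$ which are not of
highest weight are partitioned into tails. The element $u_\xi\ot p$ is
among them exactly when $p$ is not $\xi$-restricted. Suppose that it lies
in an $i$-tail, so that $\veps_i(p)>\pair i\xi$. By the tensor product
rule, this tail consists of the $u_\xi\ot p'$ with $p'$ in the $i$-string
of $p$ and $\veps_i(p')>\pair i\xi$. So it equals $u_\xi\ot T$ with $T$ of
the form (\ref{T}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
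(1) Define a function $A$ on $P$ by
\[
A\bigl(w(\eta+\rho)-n\delta\bigr)=\det w\;q^n\qquad(w\in W,\ n\in\Z)
\]
and $A=0$ elsewhere. This is unambiguous because $\eta+\rho$ is strictly
dominant and $W$ fixes $\delta$. Clearly $A(r_i\nu)=-A(\nu)$. Put
$\omega(p)=\xi+\rho+\Wt_b(p)$. By (\ref{defg}) the right hand side of (1)
is
\[
\sum_{p\in B^{\ot j}}A(\omega(p)).
\]

Take $T$, $p$ and $i$ as in (\ref{T}), and let $m=\vphi_i(p)$. Then
$m=\veps_i(p)+\pair i{\wt p}=\pair i{\omega(p)}$. Since
$\vphi_i(b)\le\pair i\xi<\veps_i(p)$, Lemma \ref{energy} gives
$\omega(\ft i^{\,t}p)=\omega(p)-t\alpha_i$. Hence
$r_i\,\omega(\ft i^{\,t}p)=\omega(\ft i^{\,m-t}p)$, and the sum over $T$
vanishes.

By Proposition \ref{pr:tails} only the $\xi$-restricted $p$ remain. For
these $\omega(p)$ is strictly dominant. So $A(\omega(p))$ is $q^{E_b(p)}$
if $\xi+\wt p=\eta$, and is $0$ otherwise.

(2) Neither side changes when $N\La_0$ is added to $\xi$ and $\eta$. Take
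$N$ so large that the hypotheses of (1) hold and
$\veps_0(p)\le\pair0\xi$ for all $p\in B^{\ot j}$. Then the two kinds of
restriction agree, and no set (\ref{T}) has $i=0$. The argument above
therefore applies with $\ol W$ in place of $W$.
\end{proof}

\begin{remark}
The statement of Lemma \ref{le:hw} is known from \cite{KMN}; see
\cite[section 5]{KK}. We have reduced it to (\ref{iso}) by the easiest
case of the components of Parthasarathy, Ranga Rao and Varadarajan
\cite{PRV}. The step from $S_{k-1}$ to $S_k$ in Lemma \ref{le:tails} is
the one by which \cite{Ka2} obtains the Demazure character formula.
Within Littelmann's path model, a partition into tails is implicit in the
proof of the character formula \cite{Li} and in its axiomatization by
Stembridge \cite{St}.
\end{remark}

\section{$q$-multinomial formulae at level 1}

\subsection{Crystals and formulae}

We use the level 1 crystals and energy functions of
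\cite[section 3]{KMOTU}. In the five cases of the table, $H(c\ot c')$ is
$0$ for $c\prec c'$ and $1$ for $c\succeq c'$, apart from the exceptions
shown.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
\mathfrak g&B&\mbox{exceptions}\\ \hline
A^{(1)}_n&0\prec1\prec\cdots\prec n&\mbox{none}\\
A^{(2)}_{2n}&1\prec\cdots\prec n\prec0\prec\ol n\prec\cdots\prec\ol1
 &H(0\ot0)=0\\
B^{(1)}_n&1\prec\cdots\prec n\prec0\prec\ol n\prec\cdots\prec\ol1
 &H(0\ot0)=0,\ H(1\ot\ol1)=-1\\
D^{(1)}_n&1\prec\cdots\prec n\prec\ol n\prec\cdots\prec\ol1
 &H(\ol n\ot n)=0,\ H(1\ot\ol1)=-1\\
A^{(2)}_{2n-1}&1\prec\cdots\prec n\prec\ol n\prec\cdots\prec\ol1
 &H(1\ot\ol1)=-1
\end{array}
\]
For $D^{(2)}_{n+1}$ take the set for $A^{(2)}_{2n}$, double $H$, and adjoin
an element $\phi$ with $H(\phi\ot\phi)=0$ and
$H(\phi\ot c)=H(c\ot\phi)=1$ for $c\ne\phi$. Outside type $A^{(1)}_n$ we
have $\wt\ol c=-\wt c$ and $\wt0=\wt\phi=0$. Put $\kappa=2$ for
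$D^{(2)}_{n+1}$ and $\kappa=1$ otherwise.

Write $(x;q)_m=\prod_{t=0}^{m-1}(1-xq^t)$ and
$\qm j\gamma_q=(q;q)_j/\prod_c(q;q)_{\gamma_c}$. Given $\mu\in P_{cl}$,
let $\gamma$ run over the elements of $\Z_{\ge0}^B$ with
$\sum_c\gamma_c=j$ and $\sum_c\gamma_c\wt c=\mu$. Put
\[
L=\sum_{c\in B}H(b\ot c)\gamma_c,\qquad
R_{k,m}=\frac{(-q;q)_{k+m}}{(-q;q)_k(-q;q)_m},\qquad
G_{k,m}=\frac{q^k+q^m}{1+q^{k+m}} .
\]
Propositions 3.1--3.6 of \cite{KMOTU} then read as follows.

\begin{proposition}\label{pr:multi}
{\rm(a)} For $A^{(1)}_n$, $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$,
\[
g_j(b,\mu)=\sum_\gamma q^{L+\sum_cH(c\ot c)\binom{\gamma_c}2}
\qm j\gamma_{q^\kappa}.
\]
{\rm(b)} For $B^{(1)}_n$ and $D^{(1)}_n$,
\[
g_j(b,\mu)=\sum_\gamma
q^{L+\sum_c\binom{\gamma_c}2-\gamma_s\gamma_{\ol s}}\qm j\gamma_q .
\]
Here $s=1$ for $b\in\{1,\ldots,n\}$ and $s=n$ for
$b\in\{\ol n,\ldots,\ol1\}$. Both values are allowed for $b=0$.

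\noindent
{\rm(c)} For $A^{(2)}_{2n-1}$, take $s=1$ in {\rm(b)} and multiply the
summand by $R_{\gamma_1,\gamma_{\ol1}}$ if $b\in\{1,\ol1\}$, and by
$R_{\gamma_1,\gamma_{\ol1}}G_{\gamma_1,\gamma_{\ol1}}$ otherwise.
\end{proposition}

\subsection{Generating functions}

We use Euler's expansions
\[
(-y;q)_\infty=\sum_{m\ge0}\frac{q^{\binom m2}y^m}{(q;q)_m},\qquad
\frac1{(y;q)_\infty}=\sum_{m\ge0}\frac{y^m}{(q;q)_m},
\]
and three variants in two variables.

\begin{lemma}\label{le:euler}
Let $\Phi_1,\Phi_2,\Phi_3$ be the quotients of
$(-x;q)_\infty(-y;q)_\infty$ by $(xy/q;q)_\infty$, $(xy/q;q^2)_\infty$ and
$(xy;q^2)_\infty$. Their coefficients of $x^ky^m$ are respectively
\[
a_{k,m}=\frac{q^{\binom k2+\binom m2-km}}{(q;q)_k(q;q)_m},\qquad
a_{k,m}R_{k,m},\qquad a_{k,m}R_{k,m}G_{k,m}.
\]
\end{lemma}

\begin{proof}
The case $k=0$ is Euler's. The coefficients with $k\ge1$ are then
determined recursively by the equations
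\begin{gather*}
(1-xy/q)\Phi_1(x)=(1+x)\Phi_1(qx),\qquad
\Phi_3(x)=(1+x)\Phi_2(qx),\\
(1-xy/q)\Phi_2(x)=(1+x)\Phi_3(qx),
\end{gather*}
because $1-q^k$ and $1-q^{2k}$ are nonzero. Insert the stated
coefficients. Divide the first equation by $a_{k,m}$ and the other two by
$a_{k,m}R_{k,m}$. With $K=q^k$ and $M=q^m$ they become the identities
\begin{gather*}
1-(1-K)(1-M)=K+M(1-K),\qquad
\frac{K+M}{1+KM}=K+\frac{M(1-K^2)}{1+KM},\\
1-\frac{(1-K^2)(1-M^2)}{(1+KM)(1+KM/q)}
=\frac{K(K+M)}{1+KM}+\frac{M(1-K^2)(K/q+M)}{(1+KM)(1+KM/q)} .
\end{gather*}
This proves the lemma.
\end{proof}

We now pass from paths to colored integers with difference conditions.
This is a familiar device. For these crystals it was used by Konan
\cite{Ko} and by Dousse and Konan \cite{DK} to compute the full level 1
characters.

\begin{proof}[Proof of Proposition \ref{pr:multi}]
Consider words in letters $(c,m)\in B\times\Z$ which start with $(b,0)$,
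and in which $(c',m')$ may follow $(c,m)$ when
$m'-m\in H(c\ot c')+\kappa\Z_{\ge0}$. Give every letter after the initial
one the weight $ze^{\wt c}q^m$. A word
$(b,0)(b_j,m_j)\cdots(b_1,m_1)$ has
$\sum_tm_t=\sum_tt(m_t-m_{t+1})$, where $m_{j+1}=0$. So the generating
function of all words is
\[
F=\sum_{j\ge0}\ \sum_{\mu\in P_{cl}}
\frac{g_j(b,\mu)\,e^\mu z^j}{(q^\kappa;q^\kappa)_j}.
\]

Order the letters first by $m$ and then by $\prec$. For $D^{(2)}_{n+1}$
the parity of $m+\delta_{c\phi}$ is constant along a word. We keep only
the letters having the parity of $(b,0)$, so that the order is total in
this case too. A letter may be followed by any larger letter. The only
other steps are the repetition of $(c,m)$ when $H(c\ot c)=0$, and the step
back inside one of the pairs of adjacent letters
\[
\{(n,m),(\ol n,m)\}\ \mbox{ for }D^{(1)}_n,\qquad
\{(\ol1,m-1),(1,m)\}\ \mbox{ for }B^{(1)}_n,D^{(1)}_n,A^{(2)}_{2n-1}.
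\]
The alphabet thus splits into consecutive blocks: single letters,
repeatable letters, and pairs. A word is an independent choice of a
segment in each block, starting with the block of $(b,0)$. If $y,y'$
denote the weights of the letters, the three kinds of block contribute
\[
1+y,\qquad \frac1{1-y}=\frac{1+y}{1-y^2},\qquad
\frac{(1+y)(1+y')}{1-yy'} .
\]
The block of $(b,0)$ contributes instead $1$, $1/(1-y)$ or
$(1+y')/(1-yy')$, where $y'$ belongs to the partner of $(b,0)$. So there
is one numerator factor for each letter which may follow $(b,0)$. These
letters have the weights $y_cq^{\kappa t}$ $(c\in B,\ t\ge0)$, where
$y_c=ze^{\wt c}q^{H(b\ot c)}$.

In case (a) there are no pairs, and
\[
F=\prod_{H(c\ot c)\ne0}(-y_c;q^\kappa)_\infty
\prod_{H(c\ot c)=0}\frac1{(y_c;q^\kappa)_\infty}.
\]
In cases (b) and (c), $F=\Delta^{-1}\prod_c(-y_c;q)_\infty$, where
$\Delta$ collects the factors $1-y^2$ and $1-yy'$. The pairs
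$\{(\ol1,m-1),(1,m)\}$ give $1-z^2q^{2m-1}$ for $m\ge1$, and also for
$m=0$ if $b=1$. In case (c) this is all, so
\[
\Delta=(y_1y_{\ol1}/q;q^2)_\infty\ \mbox{ if }b\in\{1,\ol1\},\qquad
\Delta=(y_1y_{\ol1};q^2)_\infty\ \mbox{ otherwise}.
\]
In case (b) the middle blocks $\{(0,m)\}$ or $\{(n,m),(\ol n,m)\}$ give in
addition $1-z^2q^{2m}$ for $m\ge1$, and also for $m=0$ unless $b$ lies
above the middle block. Thus $\Delta=(z^2q^h;q)_\infty$, with $h=-1$ for
$b=1$, $h=1$ for $b$ above the middle block, and $h=0$ otherwise. By the
table $h=H(b\ot s)+H(b\ot\ol s)-1$, so
$\Delta=(y_sy_{\ol s}/q;q)_\infty$.

Finally expand $F$ in the $y_c$ by Euler's formulae and Lemma
\ref{le:euler}. Since $\prod_cy_c^{\gamma_c}=z^je^\mu q^L$, the
coefficient of $z^je^\mu$ gives the assertion.
\end{proof}

\section{Discussion}

The proof of Theorem \ref{th:main} uses only (K1)--(K3), the isomorphism
(\ref{iso}) and the definition of $H$. Lemma \ref{le:tails} takes the
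place of the conjecture in \cite{KMOTU} and of the type by type
construction in \cite{SS}. It holds for any symmetrizable Kac--Moody
algebra, which is why the exceptional affine types need no separate
treatment. For perfect Kirillov--Reshetikhin crystals a finer structure is
known: Naoi \cite{Na} decomposes sets such as $u_\xi\ot B^{\ot j}$ into
Demazure crystals. The bosonic formula needs only the coarser
decomposition into tails.

\end{document}
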